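\documentclass{amsart}
\usepackage{amssymb}

\title[Proalgebraic string links and knots]
{A direct proof of Furusho's theorems on proalgebraic string links and knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Knots}{\widehat{\K[\mathcal K]}}
\newcommand{\SL}{\widehat{\K[\mathcal{SL}_\epsilon]}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\bu}{{\bullet}}
\newcommand{\unknot}{{\bigcirc}}

\begin{document}

\begin{abstract}
Furusho proved that the unipotent Grothendieck--Teichm\"uller group acts on
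proalgebraic string links by inner automorphisms and on proalgebraic knots trivially.
From this he computed the proalgebraic knot whose Kontsevich invariant is the chordless diagram.
We prove the first result directly on string links,
replacing its cohomological step by a two-term formula.
We prove the second, independently of the first,
by evaluating the Kontsevich invariant on a single element.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Drinfeld's proalgebraic Grothendieck--Teichm\"uller group $GT(\K)$ acts on
{\it proalgebraic tangles}, that is, on linear combinations of oriented tangles
completed along the Vassiliev filtration \cite{KT}.
In \cite{Fu}, Furusho described how its unipotent part $GT_1(\K)$ acts on
string links and on knots, and gave an application to the Kontsevich invariant.
This paper gives simpler proofs of both of his main theorems.

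\medskip
{\bf Theorem A (Theorem \ref{inner} and Corollary \ref{knots}).}
{\it
(1) Every element of $GT_1(\K)$ acts on the algebra of proalgebraic string links,
with any number of strands and any orientations, as an inner automorphism.

(2) The group $GT_1(\K)$ fixes every proalgebraic knot.
Every oriented knot has a unique decomposition $K=K_0+K_1+\cdots$ in which
each $(\lambda,f)\in GT(\K)$ multiplies $K_m$ by $\lambda^m$.
At least two of its terms are non-zero.
}
\medskip

The proof in \cite{Fu} constructs a second action, that of the graded group $GRT(\K)$
on chord diagrams, and compares the two actions through an associator.
On the graded side it obtains a {\it twistor} from the argument of
Le and Murakami \cite[Theorem 8]{LM}, which goes back to \cite[Theorem A$'$]{Dr}.
The twistor is built degree by degree, and the difficulty lies in the linear equation
to be solved in each degree.
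Le and Murakami solve it by passing to uni-trivalent diagrams through the diagrammatic
Poincar\'e--Birkhoff--Witt theorem \cite{BN95} and computing the cohomology of a cobar complex.
We know of no other route in the literature.
The textbook \cite{CDM} refers to \cite{LM} for this step;
see \cite{KN} for recent work on twists and on the case of two strands.

We keep the twistor, the induction on the degree and the check on elementary tangles,
all of which are due to these authors.
The new point is that the linear equation, with right-hand side $\psi$, has the solution
$$
F=J_1\psi_{2,1,\bu}+J_2\psi_{1,2,\bu},
$$
as one sees by substituting it (Proposition \ref{primitive}).
The operators $J_i$ are made by cabling strands and joining them end to end,
and these operations make sense for string links themselves.
So the proof that $GT_1(\K)$ acts by conjugation needs no graded group, no associator,
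no Kontsevich invariant, no Poincar\'e--Birkhoff--Witt theorem and no computation of cohomology.

The cabling and joining operations are known: they include the Adams operations of \cite{BN95}
and belong to the polynomial functor on free groups studied in \cite{HM, Ka}.
Our formula is modelled on the Poincar\'e lemma.
Its closest relatives are the explicit homotopies for the cobar complex of a
symmetric coalgebra (see \cite{DESW}) and the two-term derivation
$(\psi(-x-y,x),\psi(-x-y,y))$ of Alekseev and Torossian \cite{AT}.

\medskip
{\bf Theorem B (Theorem \ref{inverse}).}
{\it
Let $c_0$ be the series of two-bridge knots defined in \eqref{c0}, and let $\unknot$ be the unknot.
The Kontsevich isomorphism $I$ sends
$$
\gamma_0=\unknot-c_0+c_0\sharp c_0-c_0\sharp c_0\sharp c_0+\cdots
$$
to the chordless diagram $e$.
}
\medskip

In \cite{Fu} this is deduced from Theorem A by degenerating a one-parameter subgroup of $GT$.
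We take the series that appears there as the limit and compute its Kontsevich invariant directly.

Section \ref{review} recalls the definitions.
Section \ref{linear} solves the linear equation.
The two theorems are proved in Section \ref{main}.
Besides elementary knot theory, we quote only the existence of the $GT(\K)$-action and of $I$,
which the statements presuppose,
and Drinfeld's theorem that $\lambda$ takes all non-zero values.
The latter is used only for the decomposition in Theorem A (2).

\medskip
{\bf Convention.}
Throughout, $\K$ is a field of characteristic $0$.
In a product $TT'$ of tangles, $T$ lies above $T'$.

\section{Proalgebraic tangles}\label{review}

This section fixes notation and recalls the two constructions that occur in the theorems.
The conventions agree with those of \cite{Fu}.

\subsection{Tangles and cabling}

\begin{nota}
(1)
A singular tangle stands for the linear combination of tangles in which each double point
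is replaced by the positive crossing minus the negative one.
Those with $m$ double points span the $m$-th term $\cF_m$ of the Vassiliev filtration,
and $\cF_m\cF_{m'}\subset\cF_{m+m'}$.
All spaces of tangles are completed along this filtration.
We write $\SL$ for the algebra of string links with orientations
$\epsilon\in\{\uparrow,\downarrow\}^n$,
and $\Knots$ for the algebra of oriented knots under the connected sum $\sharp$.
The closure $\cl$ identifies the algebra of one-strand string links with $\Knots$.

(2)
Every tangle is a product of {\it elementary tangles}:
crossings $\sigma_{k+1}^{\pm1}$, caps $a_{k,l}$ and cups $c_{k,l}$,
each with $k$ vertical strands on its left and $l$ on its right.
We omit orientations from the notation.
A braid or string link in a product is oriented to match its neighbours.

(3)
For $\kappa\in\Knots$, we denote by $T\sharp\kappa$ the result of tying $\kappa$
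into a chosen component of $T$. It does not matter where on the component this is done.
For a cap or a cup, the chosen component is the bent one.
\end{nota}

The tangles in the theorems are unframed. Cabling requires a framing,
so we also use the following algebras.

\begin{nota}\label{cabling}
Let $\cS_n$ be the completed algebra of framed upward $n$-string links
in which the framing of every strand is even.
The blackboard framing maps the completed pure braid algebra to $\cS_n$,
and conjugation by a braid preserves $\cS_n$.

Let $L\in\cS_r$, and let $A_1,\dots,A_r$ be consecutive, possibly empty, blocks in $\{1,\dots,n\}$.
The {\it cable} $L_{A_1,\dots,A_r}\in\cS_n$ has parallel copies of the $i$-th strand of $L$
in the positions $A_i$, and vertical strands elsewhere.
Thus $L_{12,3}$ is $L\in\cS_2$ with its first strand doubled.
Cabling is multiplicative, and a cable of a cable is a cable.
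It turns a crossing into a grid of crossings.
Switching these one at a time, we see that it turns a double point
into a sum with one term for each position of a double point in the grid.
In particular cabling preserves the filtration.
\end{nota}

We use two isotopies.
First, $\sigma_1^2$ is central in $\cS_2$, as one sees by rotating a string link
through a full turn about the vertical axis.
Second, let $L^{[p]}$ be $L$ with one fixed strand replaced by $p$ parallel copies,
and let $T$ be a tangle with $p$ lower and $q$ upper ends, placed on these copies.
Sliding $T$ along the strand gives
\begin{equation}\label{slide}
T\cdot L^{[p]}=L^{[q]}\cdot T.
\end{equation}

\subsection{The $GT$-action}

Let $F_2(\K)$ be the prounipotent completion of the free group on
the pure $3$-braids $x=\sigma_1^2$ and $y=\sigma_2^2$.

\begin{defn}[\cite{Dr}]
The elements of the group $GT(\K)$ are the pairs $\sigma=(\lambda,f)\in\K^\times\times F_2(\K)$
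such that, with $z=(xy)^{-1}$ and $\mu=(\lambda-1)/2$,
\begin{gather}
f(x,y)f(y,x)=1,\qquad f(z,x)z^\mu f(y,z)y^\mu f(x,y)x^\mu=1,\label{cycles}\\
f_{1,2,34}\,f_{12,3,4}=f_{2,3,4}\,f_{1,23,4}\,f_{1,2,3}.\label{pentagon}
\end{gather}
The last equation is taken in the completed pure braid group on four strands.
The map $\sigma\mapsto\lambda$ is a homomorphism, and $GT_1(\K)$ is its kernel.
\end{defn}

This homomorphism is onto $\K^\times$ by \cite[\S5]{Dr}.
Abelianizing \eqref{pentagon} shows that $\log f$ has no linear term.
Hence $f$ does not change when one of its arguments is multiplied by a central element.

For $h$ in the completed group algebra of $F_2$ we define the one-strand string link
$$
\Lambda_h=a_{1,0}\cdot h\cdot c_{0,1}.
$$
Put $\nu_f=\cl(\Lambda_f)^{-1}$ and $f^{(k)}=f_{1\cdots k,k+1,k+2}$,
so that $f^{(0)}=1$ and $f^{(1)}=f$.
By \cite[Appendix]{KT}, in the form given in \cite[\S2.1]{Fu}, the rules
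\begin{equation}\label{action}
\begin{gathered}
\sigma(\sigma_{k+1})=(f^{(k)})^{-1}\sigma_{k+1}^\lambda f^{(k)},\\
\sigma(c_{k,l})=(f^{(k)})^{-1}c_{k,l},\qquad
\sigma(a_{k,l})=(a_{k,l}\sharp\nu_f)\,f^{(k)}
\end{gathered}
\end{equation}
define a continuous linear action of $GT(\K)$ on proalgebraic tangles which respects products.
Here $\sigma_i^\lambda=\sigma_i(\sigma_i^2)^\mu$,
and $\Lambda_f$ is given the direction of the right leg of the cap.

\subsection{The Kontsevich isomorphism}

Let $\K=\mathbb C$, let $\varPhi(A,B)$ be the KZ associator, and put
$\varphi(A,B)=\varPhi(A/2\pi i,B/2\pi i)$.
In this subsection and in Theorem \ref{inverse},
chord diagrams are taken modulo the four-term and framing independence relations,
and are completed by degree.
Let $t_{ij}$ be the horizontal chord between the strands $i$ and $j$,
with a sign $-1$ for each end on a downward strand. Put
$$
\varphi^{(k)}=\varphi(t_{1,k+1}+\cdots+t_{k,k+1},\,t_{k+1,k+2}),\qquad
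\nu_\varphi=\cl(a_{1,0}\,\varphi^{(1)}c_{0,1})^{-1}.
$$
There is a continuous linear map $Z$ from proalgebraic tangles to chord diagrams
which respects products and satisfies
\begin{equation}\label{Z}
\begin{gathered}
Z(\sigma_{k+1})=(\varphi^{(k)})^{-1}\,\tau_{k+1,k+2}\exp(t_{k+1,k+2}/2)\,\varphi^{(k)},\\
Z(c_{k,l})=(\varphi^{(k)})^{-1}c_{k,l},\qquad
Z(a_{k,l})=(a_{k,l}\sharp\nu_\varphi)\,\varphi^{(k)},
\end{gathered}
\end{equation}
where $\tau_{k+1,k+2}$ is the transposition.
Its restriction $I$ to knots is a linear isomorphism onto the chord diagrams on a circle
\cite{Ko, LM, BN97, KT}.
Since $\varphi^{(0)}=1$, we have $\nu_\varphi=I(\unknot)$ for either direction of the cap.

\section{Chord diagrams}\label{linear}

We introduce some operators on the graded pieces of $\cS_n$
and use them to solve the linear equation behind Theorem A.
In this section $m\geqslant1$ is fixed, and
$$
V(n)=\cF_m\cS_n/\cF_{m+1}\cS_n.
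$$
Two singular string links with even framings and the same chord diagram
differ by isotopies and crossing changes.
(A crossing change in a curl alters the framing by $2$; this is why the parity was fixed.)
So every diagram with $m$ chords on $n$ upward strands has a class in $V(n)$,
and these classes span $V(n)$. We do not need to know the relations among them.

\subsection{Word operations}

\begin{defn}
Let $D$ be a chord diagram on $n$ strands, and let $w_1,\dots,w_r$ be words,
possibly empty, in the letters $u_1,\dots,u_n$.
Take $r$ new strands and cut the $j$-th one into consecutive segments,
one for each letter of $w_j$.
Regard each segment marked $u_i$ as a copy of the $i$-th strand of $D$.
We define $\langle w_1,\dots,w_r\rangle D$ to be the sum of all diagrams obtained by
lifting every chord end of $D$ to one of the copies of its strand.
\end{defn}

\begin{lem}\label{words}
(1) This rule defines a linear map $\langle w_1,\dots,w_r\rangle:V(n)\to V(r)$.

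(2) These maps compose by substitution of words.

(3) If the words are products of powers of letters, then
$\langle w_1,\dots,w_r\rangle D$ is a polynomial function of the exponents,
which range over the non-negative integers.
\end{lem}

\begin{proof}
(1)
Given a framed string link in a box, take one parallel copy of its $i$-th strand
for each occurrence of $u_i$.
Join the copies in the order prescribed by the words, using a fixed system of arcs outside the box.
After adding curls and a pure braid to these arcs, we may assume that the trivial string link
goes to one with zero framings and linking numbers.
Each new framing is then a sum of old framings and of twice some linking numbers, hence even.
By Notation \ref{cabling}, the resulting map $\cS_n\to\cS_r$ preserves the filtration
and sends the class of a chord diagram to the sum of its lifts.

(2)
Lifting a chord end twice amounts to choosing a copy of a copy of its strand.

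(3)
Sort the lifts by the number $j\leqslant 2m$ of segments of a power $u_i^s$ that receive a chord end.
These segments can be chosen in $\binom sj$ ways, and the choice does not affect the resulting diagram.
Doing so for every power gives a polynomial.
\end{proof}

For arbitrary disjoint subsets $A_1,\dots,A_n$ of $\{1,\dots,r\}$ and $D\in V(n)$, we put
$D_{A_1,\dots,A_n}=\langle w_1,\dots,w_r\rangle D$, where $w_j=u_i$ for $j\in A_i$
and the other words are empty.
For consecutive blocks this is the map induced by cabling.
It also describes conjugation by braids. For instance, in $V(3)$,
\begin{equation}\label{permute}
\sigma_2^{-1}D\sigma_2=D_{1,3,2},\qquad
(\sigma_1\sigma_2)^{-1}D(\sigma_1\sigma_2)=D_{3,1,2}.
\end{equation}

\subsection{An explicit primitive}

We label the strands in $V(n+1)$ by $1,\dots,n,\bu$.
The following operator merges the strand $\bu$ into the strand $i$.

\begin{defn}
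For $D\in V(n+1)$ consider the $V(n)$-valued polynomial
$$
P_D(s;t_1,\dots,t_n)=\langle u_1^su_\bu^{t_1},\dots,u_n^su_\bu^{t_n}\rangle D.
$$
For $1\leqslant i\leqslant n$ we put, differentiating and integrating formally,
$$
J_iD=\int_0^1\frac{\partial P_D}{\partial t_i}(s;0,\dots,0)\,ds\ \in V(n).
$$
\end{defn}

\begin{lem}\label{J}
(1) If $D$ has no chord end on $\bu$, then $J_iD=0$.

(2) For $D\in V(n+1)$ we have
$(J_iD)_{A_1,\dots,A_n}=\sum_{j\in A_i}J_j(D_{A_1,\dots,A_n,\bu})$.

(3) For $D\in V(n)$ we have $\sum_{i=1}^nJ_i(D_{1,\dots,i\bu,\dots,n})=D$.
\end{lem}

\begin{proof}
(1) In this case $P_D$ does not depend on the $t_j$.

(2) Put $D'=D_{A_1,\dots,A_n,\bu}$. Substitution of words gives
$$
P_D(s;t_1,\dots,t_n)_{A_1,\dots,A_n}=P_{D'}(s;t'_1,\dots,t'_r),
$$
where $t'_j=t_i$ for $j\in A_i$ and the other $t'_j$ are $0$. Now apply the chain rule.

(3) Put $Q(s_1,\dots,s_n)=\langle u_1^{s_1},\dots,u_n^{s_n}\rangle D$.
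For $D'=D_{1,\dots,i\bu,\dots,n}$, substitution gives
$$
P_{D'}(s;0,\dots,t_i,\dots,0)=Q(s,\dots,s+t_i,\dots,s).
$$
Hence the sum equals
$\int_0^1\frac{d}{ds}Q(s,\dots,s)\,ds=Q(1,\dots,1)-Q(0,\dots,0)$.
The first term is $D$. The second is $0$, because $m\geqslant1$
and a chord end cannot be lifted when all words are empty.
\end{proof}

\begin{prop}\label{primitive}
Suppose that $\psi\in V(3)$ satisfies
\begin{gather}
\psi_{1,2,34}+\psi_{12,3,4}=\psi_{2,3,4}+\psi_{1,23,4}+\psi_{1,2,3},\label{linpent}\\
\psi_{1,2,3}=\psi_{1,3,2}-\psi_{3,1,2}.\label{linhex}
\end{gather}
Then $F=J_1\psi_{2,1,\bu}+J_2\psi_{1,2,\bu}\in V(2)$ satisfies $F_{2,1}=F$ and
\begin{equation}\label{dF}
F_{2,3}+F_{1,23}-F_{12,3}-F_{1,2}=\psi.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{J} (2),
$$
F_{A,B}=\sum_{j\in A}J_j\psi_{B,A,\bu}+\sum_{j\in B}J_j\psi_{A,B,\bu}.
$$
This is symmetric in $A$ and $B$, so $F_{2,1}=F$.
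It also shows that the left side of \eqref{dF} is $J_1X_1+J_2X_2+J_3X_3$, where
\begin{alignat*}{2}
X_1&=\psi_{23,1,\bu}-\psi_{3,12,\bu}-\psi_{2,1,\bu}&&=-R_{321},\\
X_2&=\psi_{3,2,\bu}+\psi_{1,23,\bu}-\psi_{3,12,\bu}-\psi_{1,2,\bu}&&=R_{132}-R_{312},\\
X_3&=\psi_{2,3,\bu}+\psi_{1,23,\bu}-\psi_{12,3,\bu}&&=R_{123},
\end{alignat*}
with $R_{ijk}=\psi_{j,k,\bu}+\psi_{i,jk,\bu}-\psi_{ij,k,\bu}$.
By \eqref{linpent} we have $R_{ijk}=\psi_{i,j,k\bu}-\psi_{i,j,k}$,
and the last term may be dropped by Lemma \ref{J} (1).
So the left side of \eqref{dF} is
$$
-J_1\psi_{3,2,1\bu}+J_2(\psi_{1,3,2\bu}-\psi_{3,1,2\bu})+J_3\psi_{1,2,3\bu}.
$$
Adding \eqref{linhex} to the same equation with $2$ and $3$ exchanged gives
$\psi_{3,1,2}=-\psi_{2,1,3}$, so reversing the three indices changes the sign of $\psi$.
Apply this to the first term and \eqref{linhex} to the second. We obtain
$$
J_1\psi_{1\bu,2,3}+J_2\psi_{1,2\bu,3}+J_3\psi_{1,2,3\bu},
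$$
which is $\psi$ by Lemma \ref{J} (3).
\end{proof}

\section{Main results}\label{main}

We first construct the twistor and show that conjugation by it gives the action.
We then turn to knots.

\subsection{Proalgebraic string links}

For an invertible $\varpi\in\cS_2$ we put
$$
\partial\varpi=\varpi_{2,3}\,\varpi_{1,23}\,\varpi_{12,3}^{-1}\,\varpi_{1,2}^{-1}\in\cS_3.
$$

\begin{defn}
A {\it twistor} of $\sigma=(1,f)\in GT_1(\K)$ is an element $\varpi\in1+\cF_1\cS_2$
which commutes with $\sigma_1$ and satisfies $\partial\varpi=f$.
\end{defn}

\begin{lem}[Twistor Lemma]\label{twistor}
Every $\sigma\in GT_1(\K)$ has a twistor.
Deleting either strand of a twistor gives $1$.
\end{lem}

\begin{proof}
Put $\beta=\sigma_1\sigma_2$.
Call $g\in1+\cF_1\cS_3$ a {\it solution} if it satisfies the pentagon \eqref{pentagon} in $\cS_4$
and the hexagon
\begin{equation}\label{hexagon}
g\,\sigma_1\,g^{-1}\sigma_2\,g=\beta.
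\end{equation}

{\it Step 1: $f$ is a solution.}
Put $\delta=\beta\sigma_1=\sigma_2\beta$. The braid $\delta^2=\beta^3$ is central.
Conjugation by $\delta$ exchanges $x$ and $y$,
and conjugation by $\beta$ sends $x\mapsto y\mapsto z\beta^3\mapsto x$.
So for $\lambda=1$ the equations \eqref{cycles} read
$f^{-1}=\delta^{-1}f\delta$ and $f\beta^{-1}f\beta^{-1}f=\beta^{-2}$. Hence
$$
f\sigma_1f^{-1}\sigma_2f=f\beta^{-1}f\,\delta^2\beta^{-1}f=\beta^3\beta^{-2}=\beta.
$$

{\it Step 2: if $\varpi\in1+\cF_1\cS_2$ commutes with $\sigma_1$, then $\partial\varpi$ is a solution.}
For a bracketing $b$ of $1\,2\cdots n$, let $\varpi_b$ be the product of the $\varpi_{A,B}$
over all multiplications $(A)(B)$ performed in $b$.
These factors commute by \eqref{slide}.
If $b'$ arises from $b$ by a move $(AB)C\to A(BC)$, then
$(\partial\varpi)_{A,B,C}\,\varpi_b=\varpi_{b'}$.
So both sides of the pentagon for $\partial\varpi$ equal $\varpi_{1(2(34))}\,\varpi_{((12)3)4}^{-1}$.

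Next write $\partial\varpi=RL^{-1}$ with
$L=\varpi_{1,2}\varpi_{12,3}$ and $R=\varpi_{2,3}\varpi_{1,23}$.
By the hypothesis and \eqref{slide}, $L$ commutes with $\sigma_1$ and $R$ commutes with $\sigma_2$.
Doubling a strand in $\sigma_1\varpi=\varpi\sigma_1$ gives $\beta\varpi_{12,3}=\varpi_{1,23}\beta$,
and $\beta\varpi_{1,2}=\varpi_{2,3}\beta$ holds by isotopy.
Thus $\beta L=R\beta$, and the left side of \eqref{hexagon} is $R\sigma_1\sigma_2L^{-1}=\beta$.

{\it Step 3: induction.}
Suppose that $\varpi$ is as in Step 2 and that $f-\partial\varpi\in\cF_m$.
For $m=1$ we can take $\varpi=1$.
Let $\psi\in V(3)$ be the class of $f-\partial\varpi$.
Subtracting the pentagons for $f$ and $\partial\varpi$ gives \eqref{linpent}.
Write \eqref{hexagon} as $(\beta^{-1}g\beta)(\sigma_2^{-1}g\sigma_2)^{-1}g=1$.
Subtracting the two hexagons and using \eqref{permute} then gives \eqref{linhex}.

Let $F$ be given by Proposition \ref{primitive}, and let $G\in\cF_m\cS_2$ be a lift of $F$.
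Since $F_{2,1}=F$, the element $G'=\frac12(G+\sigma_1^{-1}G\sigma_1)$ is also a lift.
It commutes with $\sigma_1$ because $\sigma_1^2$ is central. By \eqref{dF},
$$
\partial(\varpi+G')\equiv\partial\varpi+G'_{2,3}+G'_{1,23}-G'_{12,3}-G'_{1,2}\equiv f
\pmod{\cF_{m+1}}.
$$
We replace $\varpi$ by $\varpi+G'$ and continue. The limit is a twistor.

Finally, deleting the middle strand in $f=\partial\varpi$ gives
$\varpi_{\emptyset,2}=\varpi_{1,\emptyset}$ in $\cS_2$.
Deleting either of the two remaining strands proves the last assertion,
since $\varpi_{\emptyset,\emptyset}=1$.
\end{proof}

Given a twistor $\varpi$ of $\sigma$, we put $\Pi_0=\Pi_1=1$ and
$$
\Pi_n=\varpi_{1\cdots n-1,n}\cdots\varpi_{12,3}\,\varpi_{1,2}\in\cS_n .
$$
Forgetting the framing of $\Pi_n$ and orienting its strands by $\epsilon$,
we get an invertible element $\varpi(\sigma,\epsilon)$ of $\SL$.

\begin{thm}\label{inner}
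Let $\sigma\in GT_1(\K)$, and let $\varpi$ be any twistor of $\sigma$. Then
$$
\sigma(\Gamma)=\varpi(\sigma,\epsilon)\cdot\Gamma\cdot\varpi(\sigma,\epsilon)^{-1}
$$
for every $\epsilon$ and every $\Gamma\in\SL$. Moreover $\sigma$ fixes every proalgebraic link.
\end{thm}

\begin{proof}
For a tangle $T$ with $p$ lower and $q$ upper ends put $\theta(T)=\Pi_q\,T\,\Pi_p^{-1}$,
with framings forgotten.
The map $\theta$ is continuous and respects products.
We must show that $\theta=\sigma$ on string links and on links.
We begin by computing $\theta$ on elementary tangles (compare \cite[Theorem 7]{LM} and \cite[\S3.1]{Fu}).

Let $n=k+l+2$ and $A=\{1,\dots,k\}$, and let $U$ be $\Pi_{n-1}$ with its $(k+1)$-st strand doubled.
The commuting factors of $U$ are those of $\Pi_n$, except that $\varpi_{A,\{k+1,k+2\}}$
replaces $\varpi_{A,k+1}\,\varpi_{A\cup\{k+1\},k+2}$.
Cabling the equation $f=\partial\varpi$ therefore gives
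$$
\Pi_n=(f^{(k)})^{-1}\,\varpi_{k+1,k+2}\,U.
$$
Deleting the $(k+1)$-st strand of $\Pi_{n-1}$ gives $\Pi_{n-2}$, by Lemma \ref{twistor}.
So \eqref{slide} yields
$U\sigma_{k+1}=\sigma_{k+1}U$, $Uc_{k,l}=c_{k,l}\Pi_{n-2}$ and $a_{k,l}U=\Pi_{n-2}a_{k,l}$.
As $\varpi$ commutes with $\sigma_1$, it follows that
\begin{equation}\label{theta}
\begin{gathered}
\theta(\sigma_{k+1})=(f^{(k)})^{-1}\sigma_{k+1}f^{(k)},\\
\theta(c_{k,l})=(f^{(k)})^{-1}\varpi_{k+1,k+2}\,c_{k,l},\qquad
\theta(a_{k,l})=a_{k,l}\,\varpi_{k+1,k+2}^{-1}\,f^{(k)}.
\end{gathered}
\end{equation}

A tangle consisting of one arc is a trivial arc with a knot tied into it. Hence
$$
\varpi\,c_{0,0}=c_{0,0}\sharp\kappa,\qquad a_{0,0}\,\varpi^{-1}=a_{0,0}\sharp\kappa'
$$
for some $\kappa,\kappa'\in\Knots$.
Multiplication by $\sigma_1$ exchanges the two oriented cups, exchanges the two oriented caps,
and commutes with $\varpi$. So the same $\kappa$ and $\kappa'$ serve for both orientations.
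Applying $\theta$ to the zigzag $a_{1,0}c_{0,1}=1$ gives $\Lambda_f\sharp\kappa\sharp\kappa'=1$.
That is, $\kappa\sharp\kappa'=\nu_f$, again for both orientations.

Now compare \eqref{theta} with \eqref{action}.
If $T$ is a product of elementary tangles, then $\theta(T)$ is obtained from $\sigma(T)$
by tying in $\kappa$ at each cup and $\kappa^{-1}$ at each cap.
Every component of a string link or of a link has as many cups as caps,
so these factors cancel.
\end{proof}

\begin{rem}
In \cite{Fu} the twistor is an unframed string link,
for which doubling is naturally taken along the zero framing.
Our proof also provides a twistor of this kind.
Let $\cS_n^0\subset\cS_n$ be the closed span of the string links
whose framings and linking numbers all vanish.
These subalgebras are stable under cabling, under conjugation by braids,
and under the maps in the proof of Lemma \ref{words} (1).
We have $f\in\cS_3^0$, since $\log f$ is a convergent linear combination of
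logarithms of iterated commutators of $x$ and $y$.
By interpolation, $J_i$ is a linear combination of word operations.
So in Step 3 the lift $G$ can always be taken in $\cS_2^0$, and then $\varpi\in\cS_2^0$.
\end{rem}

\subsection{Proalgebraic knots}

We complete the proof of Theorem A and then prove Theorem B.

\begin{cor}\label{knots}
The kernel of the action of $GT(\K)$ on $\Knots$ is $GT_1(\K)$.
Every $K\in\Knots$ is uniquely a convergent sum $\sum_{m\geqslant0}K_m$ with
$\sigma(K_m)=\lambda^mK_m$ for all $\sigma=(\lambda,f)\in GT(\K)$.
If $K$ is a knot, then $K_0\neq0$ and $K_0\neq K$.
\end{cor}

\begin{proof}
By \eqref{action}, $\sigma$ fixes each elementary tangle modulo $\cF_1$
and multiplies $\sigma_i-\sigma_i^{-1}$ by $\lambda$ modulo $\cF_2$.
So it acts on $\cF_m/\cF_{m+1}$ by $\lambda^m$.
For knots these quotients are non-zero when $m=2,3$, so the kernel lies in $GT_1(\K)$.
Theorem \ref{inner} gives the opposite inclusion.
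In particular $GT(\K)$ acts through an abelian group.

Choose $\rho\in GT(\K)$ with $\lambda=2$.
On $\Knots/\cF_N$ we have $\prod_{m<N}(\rho-2^m)=0$.
So this space is the direct sum of the eigenspaces of $\rho$,
and the $2^m$-eigenspace maps isomorphically onto $\cF_m/\cF_{m+1}$.
Any $\sigma$ commutes with $\rho$, hence preserves this eigenspace and acts on it by $\lambda^m$.
Letting $N\to\infty$ gives the decomposition and its uniqueness.

If $K$ is a knot, then $K-\unknot\in\cF_1$, so $K_0=\unknot_0$.
Let $v_2$ be the Casson invariant. It is integral on knots, vanishes on $\cF_3$ and on $\unknot$,
and equals $1$ on a trefoil.
The degree two part of \eqref{cycles} gives
$f\equiv1+\frac{\lambda^2-1}{24}(xy-yx)$ modulo $\cF_3$.
Since $\Lambda_{xy}$ is a trefoil and $\Lambda_{yx}$ is trivial,
$$
\sum_{m\leqslant2}\lambda^m\,v_2(\unknot_m)=v_2(\sigma(\unknot))=v_2(\nu_f)=\frac{1-\lambda^2}{24}
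$$
for all $\lambda$. Thus $v_2(K_0)=\frac1{24}$, which is not an integer.
\end{proof}

The next proof uses only Section \ref{review}.
Let $\K=\mathbb C$. Following \cite{Fu}, let $\varPhi^\inv$ be the unique series with
\begin{equation}\label{Phiinv}
\varPhi^\inv(\varPhi A\varPhi^{-1},B)=\varPhi^{-1},\qquad\text{where }\varPhi=\varPhi(A,B),
\end{equation}
and write its coefficient of $A^{k_d-1}B\cdots A^{k_1-1}B$ as $(-1)^d\zeta^\inv(k_1,\dots,k_d)$. Put
\begin{equation}\label{c0}
c_0=\sum_{\substack{d,k_1,\dots,k_d\geqslant1\\ k_d>1}}
\frac{(-1)^d\,\zeta^\inv(k_1,\dots,k_d)}{(2\pi i)^{k_1+\cdots+k_d}}\;
a_{0,0}\,a_{2,0}\,X^{k_d-1}Y\cdots X^{k_1-1}Y\,c_{1,1}\,c_{0,0},
\end{equation}
where $X=\log\sigma_2^2$ and $Y=\log\sigma_3^2$ on four strands
oriented as $\downarrow\uparrow\downarrow\uparrow$.
Since $c_0\in\cF_2$, the series $\gamma_0$ of Theorem B converges to the inverse of $\unknot+c_0$.

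\begin{thm}\label{inverse}
We have $I^{-1}(e)=\gamma_0$.
\end{thm}

\begin{proof}
Put $h=\varPhi^\inv\bigl(\frac{\log x}{2\pi i},\frac{\log y}{2\pi i}\bigr)$
and orient $\Lambda_h$ upwards.
By the first Reidemeister move, $a_{1,0}\log y=0$ and $(\log x)\,c_{0,1}=0$.
So apart from the constant term $1$, only the monomials of $\varPhi^\inv$
that begin with $A$ and end with $B$ contribute to $\Lambda_h$.
Closing by a strand on the left, we get $\cl(\Lambda_h)=\unknot+c_0$.
Hence $\gamma_0=\cl(\Lambda_h^{-1})$.

Now put $A=t_{12}/2\pi i$ and $B=t_{23}/2\pi i$, so that $\varphi^{(1)}=\varPhi$.
By \eqref{Z} and \eqref{Phiinv},
$$
Z(h)=\varPhi^\inv(A,\varPhi^{-1}B\varPhi)
=\varPhi^{-1}\cdot\varPhi^\inv(\varPhi A\varPhi^{-1},B)\cdot\varPhi=\varPhi^{-1}.
$$
Therefore $Z(\Lambda_h)=(a_{1,0}\sharp\nu_\varphi)\,\varPhi\,\varPhi^{-1}c_{0,1}$,
whose closure is $\nu_\varphi$.

Finally, close any one-strand string link $L$ by a strand on its right.
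The formulas \eqref{Z} do not depend on $l$, and the one new cap contributes $\nu_\varphi$.
So $I(\cl\,L)=\nu_\varphi\sharp\,\cl\,Z(L)$.
For $L=\Lambda_h^{-1}$ this gives $I(\gamma_0)=\nu_\varphi\sharp\nu_\varphi^{-1}=e$.
\end{proof}

\end{document}
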